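\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vp}{\varphi}

\begin{document}
\begin{center}
{\LARGE\bf The exact order of height growth\\[2mm]
for a discrete Painlev\'e equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study solutions in $\Q$ of the second discrete Painlev\'e equation
$$
y_{n+1}+y_{n-1}=\frac{(\alpha n+\beta)y_n+\gamma}{1-y_n^2},
\qquad \alpha,\beta,\gamma\in\Q,\quad \alpha\ne0 .
$$
We prove that the logarithmic height of $y_n$ lies between two positive
multiples of $n^2\log n$, with two kinds of exception. Either $\gamma/\alpha$
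is an integer and $y_n$ is a rational function of $n$, or $\gamma/\alpha$ is
half an odd integer, $y_n$ satisfies a first-order equation and its height is
$O(n\log n)$. The solution need not be admissible or generic. This sharpens a
theorem of Al-Ghassani and Halburd by determining the growth in the case that
their theorem singles out.
\end{abstract}

\section{Introduction}

Many tests for the integrability of a discrete equation ask whether some measure
of complexity grows slowly. The measure may be the degree of the iterates
\cite{BV}, the Nevanlinna characteristic of a meromorphic solution \cite{AHH},
or the logarithmic height $h(a/b)=\log\max\{|a|,|b|\}$ of rational iterates in
lowest terms \cite{H05}. Degrees can be computed exactly, and for discrete
Painlev\'e equations they grow quadratically \cite{Tak,H17}. They give no lower
bound for the heights of a particular solution, because numerators and
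denominators may acquire common factors once initial values are inserted.

Al-Ghassani and Halburd \cite{AH} considered
\begin{equation}\label{gen}
y_{n+1}+y_{n-1}=\frac{a_n+b_ny_n+c_ny_n^2}{1-y_n^2},
\end{equation}
where $a_n,b_n,c_n\in\Q(n)$ and the right side has degree two. They call a
solution in $\Q\setminus\{\pm1\}$ \emph{admissible} if
$\sum_{n\le r}\max\{1,h(a_n),h(b_n),h(c_n)\}=o(\sum_{n\le r}h(y_n))$. They proved
that an admissible solution has one of the following properties.
\begin{enumerate}
\item[(a)] The equation is\footnote{The statement in \cite{AH} interchanges
$a_n$ and $b_n$ here. The conditions derived in the proof give (\ref{dp2}).}
\begin{equation}\label{dp2}
y_{n+1}+y_{n-1}=\frac{b_ny_n+\gamma}{1-y_n^2},\qquad b_n=\alpha n+\beta .
\end{equation}
\item[(b)] The solution satisfies a discrete Riccati equation over $\Q(n)$.
\item[(c)] $\limsup_{r\to\infty}\big(\log\log\sum_{n\le r}h(y_n)\big)/\log r\ge1$.
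\end{enumerate}
Their theorem says nothing about the heights in case (a). We determine their
order of growth for every solution.

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma\in\Q$ with $\alpha\ne0$, and let
$(y_n)_{n\ge r_0}\subset\Q\setminus\{\pm1\}$ solve (\ref{dp2}). Then exactly one
of the following holds for large $n$.
\begin{enumerate}
\item[(i)] $\gamma/\alpha\in\Z$ and $y_n$ is a rational function of $n$.
\item[(ii)] $\gamma/\alpha\in\frac12+\Z$, $h(y_n)=O(n\log n)$, and
$\mathcal N(n,y_n,y_{n+1})=0$ for a non-zero polynomial $\mathcal N$.
\item[(iii)] There are constants $K_1,K_2>0$ such that
$$K_1n^2\log n\le h(y_n)\le K_2n^2\log n .$$
\end{enumerate}
\end{theorem}

All three outcomes occur. Rational solutions are constructed in \cite{KYO}. For
$\gamma=\pm\alpha/2$, solutions of the Riccati equation
$(1\mp y_n)(1\pm y_{n+1})=b_n/2+\alpha/4$ are of type (ii). If
$2\gamma/\alpha\notin\Z$ then every solution is of type (iii). Solutions avoiding
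$\pm1$ are plentiful: if the parameters are $p$-integral and two consecutive
iterates are not, then no later iterate is $p$-integral.

A Riccati equation gives $h(y_{n+1})\le h(y_n)+O(\log n)$, so the theorem of
\cite{AH} now takes the following form.

\begin{corollary}
Let $y_n$ be an admissible solution of (\ref{gen}) for which (c) fails. Then the
equation is (\ref{dp2}) with $\alpha=0$, or $y_n$ satisfies a first-order
algebraic difference equation and $h(y_n)=O(n\log n)$, or the equation is
(\ref{dp2}) with $\alpha\ne0$ and $h(y_n)\asymp n^2\log n$.
\end{corollary}

The substance of Theorem \ref{main} is the lower bound. To describe its proof,
shift $n$ so that $r_0=0$ and $b_n\ne\pm\gamma$ for all $n\ge0$. Put
\begin{equation}\label{cf}
f_n=(1-y_n)(1+y_{n+1}),\qquad
\phi=\cfrac{f_1z}{1-\cfrac{f_2z}{1-\cdots}},\qquad z=\frac1X .
\end{equation}
We will see that $\phi$ solves a differential Riccati equation
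\begin{equation}\label{ric}
\alpha w\phi'=A+B\phi+C\phi^2,\qquad w=X(X-4),
\end{equation}
where $'=d/dX$ and $A,B,C$ are polynomials. Let $P/Q$ be the Pad\'e approximant
to $\phi$ at infinity with $\deg Q=n$. Its failure to solve (\ref{ric}) is
measured by
\begin{equation}\label{W}
W=AQ^2+BPQ+CP^2-\alpha w(P'Q-PQ').
\end{equation}
If the heights of the iterates are small, the product formula forces $W$ to be
divisible by about $p^{2n/p}$ for most primes $p<n$. The next theorem shows that
this is the largest possible divisibility, and that it ties $P/Q$ to one of at
most four local solutions that do not depend on $p$. An auxiliary polynomial
then gives a contradiction.

Let $v=v_p$ be the valuation on $\C_p$ with $v(p)=1$. For a series or vector,
$v$ denotes the least valuation of a coefficient. For the disc
$D=\{v(X-c)\ge\rho\}$ put $v_D(\sum T_k(X-c)^k)=\min_k(v(T_k)+k\rho)$. Apparent
singularities and Frobenius vectors are defined after equation (\ref{frob}).

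\begin{theorem}\label{local}
Suppose that $X=4$ is not an apparent singularity. Fix an irrational
$\eta\in(0,1/10)$, let $n$ be large, and let $p$ be a prime with
$n^\eta\le p\le n$. Scale $Y=(P,Q)^T$ so that $v(Q)=0$, and suppose that
$\ell=v(W)>0$. Write $D(c)=\{v(X-c)\ge(1+\eta)/p\}$. Then the following hold,
with constants independent of $n$ and $p$.
\begin{enumerate}
\item[(i)] There is a $c$ with $v(c)\ge0$ and $v_{D(c)}(Y)\ge\ell/2-O(1)$. In
particular, $\ell\le2(1+\eta)n/p+O(1)$.
\item[(ii)] For each $s\in\{0,4\}$ there are a Frobenius vector $\vp$ at $s$ and
a power series $U$ in $X-s$ with $v_{D(s)}(Y-U\vp)\ge\ell/2-O(1)$.
\end{enumerate}
\end{theorem}

Like \cite{AH}, the later paper \cite{HK} derives a Painlev\'e equation from slow
height growth. We know of no earlier determination of the growth of the
solutions of (\ref{dp2}). The link between continued fractions, Riccati
equations and Painlev\'e recurrences goes back to Laguerre; see \cite{Mag}.
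Heights of Pad\'e approximants to algebraic functions were studied through
Jacobians in \cite{BC,Zan}, a tool that is not available here. Our auxiliary
polynomials follow the algebraicity criteria of \cite{CC,And}, and
Section~\ref{sec3} uses the idea of Dwork's transfer principle \cite{DGS}. The
proof needs the base field to be $\Q$, and it does not show that
$h(y_n)/(n^2\log n)$ has a limit.

\section{Proof of Theorem \ref{main}}

Let $S$ be the set of primes dividing $2$, the numerator of $\alpha$, or a
denominator of $\alpha,\beta,\gamma,y_0,\dots,y_3$. Implied constants may depend
on the solution, and on $\eta$ once it has been chosen. The height of a
polynomial is that of its vector of coefficients.

Put $b_n^\pm=(b_n\pm\gamma)/2$ and $g_n=f_n+f_{n-1}-b_n$. Equation (\ref{dp2})
says that $(1+y_n)(f_n-b_n^+)=(1-y_n)(f_{n-1}-b_n^-)$. Hence
\begin{equation}\label{g}
(1-y_n)g_n=2(f_n-b_n^+),\qquad (1+y_n)g_n=2(f_{n-1}-b_n^-),
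\end{equation}
and these relations give
\begin{equation}\label{p34}
\begin{aligned}
f_ng_ng_{n+1}&=4(f_n-b_n^+)(f_n-b_{n+1}^-),\\
f_{n+1}(g_{n+2}-4)&=f_n(g_n-4)-2\alpha .
\end{aligned}
\end{equation}
The first is the discrete ${\rm P}_{34}$ equation \cite{RG}. Let $({\rm R}_n)$
be the equation $\alpha w\phi_n'=A_n+B_n\phi_n+C_n\phi_n^2$, where
$$
A_n=f_n(X-4+g_{n+1}),\qquad C_n=X(X-4+g_n),
$$
$$
B_n=-X^2+(4+b_n-2f_n)X+2\alpha .
$$
The substitution $\phi_{n+1}=1-f_n/(X\phi_n)$ turns it into
$$
\alpha w\phi_{n+1}'=\frac{XA_n}{f_n}(1-\phi_{n+1})^2
+\big(B_n+\alpha(X-4)\big)(1-\phi_{n+1})+\frac{f_nC_n}{X},
$$
which is $({\rm R}_{n+1})$ by (\ref{p34}).

After division by $X^2$, $({\rm R}_n)$ reads $\phi_n-\phi_n^2=z\Omega$, where
$\Omega$ is a polynomial in $z$ and $\phi_n$, quadratic in $\phi_n$, plus
$\alpha(1-4z)z\,d\phi_n/dz$. It therefore has exactly two solutions in Puiseux
series in $z$. They are power series, beginning with $f_nz$ and with $1$. So the
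continued fraction $\phi$ solves $({\rm R}_1)$, which we take as (\ref{ric}).
Let $\phi^*$ be its second formal solution. The recursion for the coefficients
shows that $\phi$ and $\phi^*$ lie in $\Z[[z/q]]$ for an integer $q$ composed of
primes in $S$. Induction, using $\sum_{0<i<k}i!(k-i)!\le k!$, also gives a
constant $K$ such that
\begin{equation}\label{gev}
\big|[z^k]\,\phi^j\big|\le K^kk!\qquad(j,k\ge0).
\end{equation}

Equation (\ref{ric}) is satisfied by the ratio of the entries of a solution of
$$
Y'=\A Y,\qquad
\A=\frac1{\alpha w}\begin{pmatrix}B/2&A\\-C&-B/2\end{pmatrix}.
$$
We have $\det(Y,Y'-\A Y)=W/(\alpha w)$. The operator $d/dX-\A$ multiplies
$(\phi,1)^T$ by
\begin{equation}\label{Lam}
\Lambda=\frac{C\phi+B/2}{\alpha w}=-\frac1{2\alpha}+\frac{b_1}{2\alpha}z+O(z^2),
\end{equation}
and multiplies $(\phi^*,1)^T$ by $1/(2\alpha)+O(z)$.

The residue of $\A$ at $s\in\{0,4\}$ has eigenvalues $\pm\theta_s$, where
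$\theta_0=1/4$ and, by (\ref{p34}), $\theta_4=|\gamma/(2\alpha)-1/4|$. With
$x=X-s$ and $\theta=\theta_s$, the Frobenius method gives a convergent
$\Phi_s\in SL_2(\Q[[x]])$ such that
\begin{equation}\label{frob}
\Phi_s'=\A\Phi_s-\frac1x\Phi_s
\begin{pmatrix}\theta&\kappa x^{2\theta}\\0&-\theta\end{pmatrix},
\end{equation}
where $\kappa\in\Q$ vanishes unless $2\theta\in\Z$. The \emph{Frobenius vectors}
at $s$ are the first column of $\Phi_s$ and, if $2\theta\notin\Z$, the second.
The singularity is \emph{apparent} if $2\theta\in\Z$ and $\kappa=0$, that is, if
all solutions of (\ref{ric}) are meromorphic at $s$.

Let $Y_n=(P_n,Q_n)^T$ be the $n$th Pad\'e vector, with $Q_n$ monic, and let
$R_n=Q_n\phi-P_n$. Contracting (\ref{cf}) gives $Q_1=X-f_2$ and
$Q_{n+1}=(X-f_{2n+1}-f_{2n+2})Q_n-f_{2n}f_{2n+1}Q_{n-1}$. With
$H_n=f_1f_2\cdots f_{2n+1}$ and $e_n=f_2+f_3+\dots+f_{2n}$, we obtain
\begin{equation}\label{pade}
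\begin{gathered}
Q_n=X^n-e_nX^{n-1}+\dots+(-1)^nf_2f_4\cdots f_{2n},\\
R_n=H_nz^{n+1}(1+e_{n+1}z+\cdots).
\end{gathered}
\end{equation}
No $f_j$ vanishes. Hence $\phi$ is not rational, and the conditions
$\deg Q\le n$, $Q\phi-P=O(z^{n+1})$ determine $Y_n$ up to a scalar. Substituting
$P=Q\phi-R$ in (\ref{W}) gives
\begin{equation}\label{WR}
W=-(B+2C\phi)QR+CR^2+\alpha w(R'Q-RQ').
\end{equation}
Since $W$ is a polynomial, (\ref{pade}) shows that for $Y_n$ it equals
\begin{equation}\label{Wn}
W_n=H_n(X+\xi_n),\qquad \xi_n=e_{n+1}-e_n-4-b_{2n+2}.
\end{equation}
For $p\notin S$ and $v_p(Q)=0$, the term $BQR$ in (\ref{WR}) has the highest
degree in $X$ after division by $p^{v_p(R)}$ and reduction modulo $p$. So
\begin{equation}\label{vR}
v_p(W)=v_p(R)\ge0 .
\end{equation}

\begin{lemma}\label{upper}
We have $h(e_n)\le2h(y_{2n})+2h(y_{2n+1})+O(\log n)$ and
$h(y_n)=O(n\log n+\max_{j\le n}h(Q_j))$. In particular, $h(y_n)=O(n^2\log n)$.
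\end{lemma}

\begin{proof}
Let $I_j=(1-y_{j-1}^2)(1-y_j^2)+b_jy_{j-1}y_j+\gamma(y_{j-1}+y_j)$. Equation
(\ref{dp2}) gives $I_{j+1}-I_j=\alpha y_jy_{j+1}$. Since
$f_j=1+y_{j+1}-y_j-y_jy_{j+1}$, it follows that
$e_n=2n+y_{2n+1}-I_{2n+1}/\alpha+\text{constant}$. This proves the first bound.

By (\ref{pade}), the heights of $f_2,\dots,f_n$ are
$O(1+\max_{j\le n}h(Q_j))$. If $g_n\ne0$ then (\ref{g}) expresses $y_n$ through
$f_n$ and $f_{n-1}$. If $g_n=0$ then $f_{n-1}=b_n^-$, so
$h(y_n)\le h(y_{n-1})+O(\log n)$. This proves the second bound. Finally,
Cramer's rule and (\ref{gev}) give $h(Q_n)=O(n^2\log n)$.
\end{proof}

The sequence $-y_n$ solves (\ref{dp2}) with $\gamma$ replaced by $-\gamma$, and
the conclusions of the theorem are unchanged by this substitution. We
distinguish three cases.

\medskip\noindent{\bf Case 1:} The series $\phi$ converges for $y_n$ or for
$-y_n$. The next two lemmas give conclusion (i).

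Here and in Case 3, $F(X;u_1,u_2)$ denotes a non-zero polynomial with integer
coefficients, of degree at most $L$ in $X$ and homogeneous of degree $d=200$ in
$u_1,u_2$. Its largest coefficient has modulus $\|F\|$. When $\phi$ is
transcendental we write
\begin{equation}\label{E}
E=z^LF(X;\phi,1)=\lambda z^m+\cdots,\qquad\lambda\ne0,
\end{equation}
so that $q^m\lambda\in\Z$. We choose $F$ by Siegel's lemma: $r$ homogeneous linear
equations in $N>r$ unknowns, with integer coefficients bounded by $H$, have a
non-zero integer solution bounded by $(NH)^{r/(N-r)}$.

\begin{lemma}\label{conv}
If $\phi$ converges then it is algebraic over $\Q(X)$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is transcendental. We claim that for all $p\notin S$,
\begin{equation}\label{gain}
v_p(\lambda)\ge\frac{m-12L}{60p}-81 .
\end{equation}
Siegel's lemma gives $F$ with $m\ge100L$ and $\log\|F\|=O(L)$, and then
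$\log|q^m\lambda|=O(m)$. Summing (\ref{gain}) over $p\le\sqrt m$ with weight
$\log p$ gives $\log|q^m\lambda|\ge\frac1{140}m\log m-O(m)$. This is a
contradiction for large $L$, so it remains to prove the claim.

Define $\A_k$ by $Y^{(k)}=\A_kY$. Then $w^k\A_k$ is a $p$-integral polynomial
matrix of degree at most $2k$. Let $\Psi$ be the traceless part of $\A_p$, so that
$\Psi^2=\Delta$ is a scalar. Modulo $p$, the operator $(d/dX)^p$ is a derivation
commuting with $d/dX$. This gives two standard properties of the $p$-curvature:
$\Psi'\equiv[\A,\Psi]$, and the analogue of $\A_p$ for the system
$\Sigma'=[\A,\Sigma]$ is congruent to ${\rm ad}\,\Psi$. By the first,
$\Delta'\equiv0$. Hence $w^{2p}\Delta\equiv\delta^p$ for a quartic
$\delta\in\Z_p[X]$ with leading coefficient $(2\alpha)^{-2}$. If $\delta$ is a
square modulo $p$, we choose it to be a square.

Let $\F_j\subset\Z_p[[z]]$ consist of the series
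$$
(U+V\sqrt\delta)(w\delta)^{-j},\qquad U,V\in\Z_p[X],\quad
\deg U\le6j,\quad\deg V\le6j-2 .
$$
These modules increase with $j$, $\F_i\F_j\subset\F_{i+j}$, and $z\in\F_1$.
Expanding at $X+t$ by the binomial theorem shows that
$\partial^{[p]}=(d/dX)^p/p!$ maps $\F_j$ into $\F_{j+p}$. Moreover:
\begin{quote}
$(*)$\quad An element of $\F_j$ that vanishes modulo $(p,z^{12j+1})$ lies in
$p\F_j$.
\end{quote}
Indeed, $U^2-V^2\delta$ is then a polynomial that vanishes at infinity modulo
$p$, so $U\equiv V\equiv0$ if $\delta$ is not a square. If $\delta$ is a square
we may take $V=0$.

Let $\B_i$ be the $p$-adic closure of $\sum_kp^k\F_{(i+5k)p}$. Then
$\B_i\B_j\subset\B_{i+j}$, $p\B_5\subset\B_0$ and
$\partial^{[p]}\B_i\subset\B_{i+1}$. The entries of $\Psi$ lie in $\F_p$. Since
$\Delta\in\delta^pw^{-2p}(1+p\F_p)$, both $\Delta^{-1}$ and $\Delta^{-1/2}$ lie
in $\B_1$.

Let $\Sigma$ be the matrix acting as $1$ on $(\phi,1)^T$ and as $-1$ on
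$(\phi^*,1)^T$. Its entries lie in $\Z_p[[z]]$, and $\Sigma'=[\A,\Sigma]$. By the
second property above, $[\Psi,\Sigma]=p\,\mathcal T\Sigma$, where $\mathcal T$ is
$(p-1)!\,\partial^{[p]}$ plus a linear map with entries in $\F_p$. Split the
traceless matrix $\Sigma$ into a multiple of $\Psi$ and a part $\Sigma^\perp$
that anticommutes with $\Psi$. Using $\Sigma^2=1$, we find
$$
\Sigma^\perp=\frac p{2\Delta}\Psi\,\mathcal T\Sigma,\qquad
\Sigma=\Sigma^\perp\pm\Delta^{-1/2}(1+\det\Sigma^\perp)^{1/2}\Psi .
$$
Thus $\Sigma$ is the fixed point of a $p$-adic contraction of $M_2(\Z_p[[z]])$.
This contraction preserves the closed set $M_2(\B_2)$, because it sends such a
matrix to one whose $\Sigma^\perp$ has entries in $p\B_5$. So
$\Sigma\in M_2(\B_2)$.

The first column of $(1+\Sigma)/2$ is $(\phi,1)^T/(\phi-\phi^*)$. Therefore
$E/(\phi-\phi^*)^d$ is congruent modulo $p^k$ to an element of $\F_j$, where
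$j=L+(2d+5k)p$. If $m>12j$, then $k$ applications of $(*)$ show that $p^k$ divides
$\lambda$. This proves (\ref{gain}).
\end{proof}

\begin{lemma}
If $\phi$ is algebraic then conclusion (i) holds.
\end{lemma}

\begin{proof}
The conjugates of $\phi$ are Puiseux solutions of (\ref{ric}), so $\phi$ is
quadratic with conjugate $\phi^*$. It can ramify only at $0$ and $4$. Hence
$\phi\in\Q(X,\sqrt w)=\Q(t)$, where $X=t+2+1/t$, $t=z+O(z^2)$ and
$\phi^*(t)=\phi(1/t)$. The monodromy at $4$ interchanges two lines, so its trace
$2\cos2\pi\theta_4$ vanishes. This means that $\gamma/\alpha\in\Z$.

The functions $\chi_n=t^{-n}R_n$ lie in a fixed finite-dimensional affine space.
It consists of those $\chi\in\Q(t)$ with $\chi(0)=0$ and $\chi(\infty)=1$ whose
poles are no worse than those of $\phi$. Within this space, $\chi_n$ is
characterised by the condition that
$$
\binom PQ=\frac1{\phi-\phi^*}\left[t^n\chi(t)\binom{\phi^*}1
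-t^{-n}\chi(1/t)\binom\phi1\right]
$$
has no pole for $t\ne0,\infty$. For $t\ne\pm1$, the two solutions $\phi,\phi^*$
take different values in $\mathbb P^1$. So the two terms must be regular
separately, and these conditions do not involve $n$. At $t=\pm1$ the conditions
are linear with coefficients polynomial in $n$. By Cramer's rule, the
coefficients of $\chi_n$ are rational in $n$ for large $n$, and hence so are
$H_n$ and $(-1)^nQ_n(0)$.

By (\ref{pade}), $f_{2n}$ and $f_{2n+1}$ are rational in $n$ and tend to $1$. By
(\ref{g}), $y_n$ is rational in $n$ on each parity class and tends to $0$. The
relation $b_ny_n=(1-y_n^2)(y_{n+1}+y_{n-1})-\gamma$ determines both expansions in
$1/n$ recursively and in the same way. So the two rational functions coincide.
\end{proof}

\noindent{\bf Case 2:} The point $X=4$ is apparent for $y_n$ or for $-y_n$.

\begin{lemma}
If $X=4$ is apparent then conclusion (ii) holds.
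\end{lemma}

\begin{proof}
Write $\theta=\theta_4$. Since $2\theta\in\Z$, we have
$\gamma/\alpha\in\frac12+\Z$. Let $\mathcal E$ be the set of polynomial vectors
$Y$ for which $(X-4)^{2\theta}$ divides the first entry of $\Phi_4^{-1}Y$. By
(\ref{frob}), it is stable under
$$
\mathcal D=X\Big(\frac d{dX}-\A-\frac1{2\alpha}-\frac\theta{X-4}\Big),
$$
which raises degrees by at most one. Put $R(Y)=Q\phi-P$, $R^*(Y)=Q\phi^*-P$ and
$\sigma=\theta+b_1/(2\alpha)$. From (\ref{Lam}),
$$
R(\mathcal DY)=XR(Y)'-(\sigma+O(z))R(Y),\quad
R^*(\mathcal DY)=-(X/\alpha+O(1))R^*(Y).
$$
Counting coefficients gives a non-zero $Z_0\in\mathcal E$ of degree at most
$2\theta$ with $R(Z_0)=O(z)$. Define $Z_{i+1}=(\mathcal D+\sigma+i+1)Z_i$, as in
Rodrigues' formula. Then
$$
\deg Z_i\le i+2\theta,\quad R(Z_i)=O(z^{i+1}),\quad R^*(Z_i)\ne0,\quad
h(Z_i)=O(i\log i).
$$
If $Z_n$ and $Z_{n+1}$ were dependent over $\Q(X)$, the ratio of the entries of
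$Z_n$ would be a rational solution of (\ref{ric}) other than $\phi^*$, which is
impossible. Their determinant has degree at most $2\theta$ and is divisible by
$(X-4)^{2\theta}$, so it is a constant multiple of $(X-4)^{2\theta}$. Hence
$$
(X-4)^{2\theta}Y_n=UZ_n+VZ_{n+1},\qquad\deg U,\deg V\le2\theta .
$$
The pair $(U,V)$ is determined up to a scalar by requiring the right side to be
divisible by $(X-4)^{2\theta}$ and of degree at most $n+2\theta$. This is a
linear system of bounded size with entries of height $O(n\log n)$. So
$h(Q_n)=O(n\log n)$, and Lemma \ref{upper} gives $h(y_n)=O(n\log n)$.

It remains to find $\mathcal N$. The data $(b_n,f_n,g_n,g_{n+1})$ of
$({\rm R}_n)$ lie on the irreducible hypersurface given by the first equation in
(\ref{p34}). By (\ref{g}), it is birationally parametrised by $(n,y_n,y_{n+1})$.
The point $4$ is apparent for every $({\rm R}_n)$, since these equations are
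related by M\"obius substitutions. Being apparent is a Zariski closed condition,
namely a rank condition on the first $2\theta+1$ steps of the Frobenius
recursion. So it suffices to find one point of the hypersurface where it fails.

Take $f_n=0$, leave $g_n$ free, and choose $b_n\in\{-\gamma,\gamma-\alpha\}$ so
that $B_n(4)=-8\alpha\theta$. With $\psi=e^{-X/\alpha}X^{-1/2}$, the Riccati
equation becomes
$$
\alpha\big((X-4)^{-2\theta}\psi/\phi_n\big)'
=-\Big(1+\frac{g_n}{X-4}\Big)(X-4)^{-2\theta}\psi .
$$
The Taylor coefficients of $\psi$ at $4$ satisfy a three-term recurrence that can
be run backwards, so no two consecutive ones vanish. For suitable $g_n$ the
right side therefore has a non-zero residue at $4$, and a logarithm appears.
\end{proof}

\noindent{\bf Case 3:} For both $y_n$ and $-y_n$, the series $\phi$ diverges and
$X=4$ is not apparent. In particular, $\phi$ is transcendental. We prove the
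lower bound in (iii), beginning with the Archimedean absolute value.

\begin{lemma}\label{arch}
If $\phi$ diverges then
$$\log|H_n|\ge2n\log n+\log^+|e_n|-\log^+|e_{n+1}|-O(n).$$
\end{lemma}

\begin{proof}
Infinity is an irregular singular point of rank one. By \cite[Ch.~7, \S2]{Olv},
equation (\ref{ric}) has a solution $\hat\phi$ that is asymptotic to $\phi$ in
$|\arg(-X/\alpha)|\le5\pi/4$. If $\hat\phi$ were single-valued in $|X|>4$, it
would be bounded near infinity and $\phi$ would converge. So continuation once
around infinity takes it to a different solution $\tilde\phi$. Since $\A$ is
bounded for $|X|\ge5$, the Riccati flow along a path of length $l$ in this region
changes spherical distances by a factor $e^{O(l)}$. Thus $\hat\phi$ and
$\tilde\phi$ are at distance at least $e^{-O(n)}$ at every point with
$n\le|X|\le2n$ in the sector $|\arg(-X/\alpha)|\le\pi/4$.

Let $\mathcal M=\prod\max\{n,|\zeta|\}$, where $\zeta$ runs over the zeros of
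$Q_n$. We have
$$
|X-\zeta|\ge\max\{|X|,|\zeta|\}\,|\sin\arg(X/\zeta)|,\qquad
|X-\zeta|\ge\big||X|-|\zeta|\big| .
$$
Average the logarithms of these bounds over the argument and the radius
respectively. This gives a ray $|X|\ge n$ in the sector and a circle about $0$ of
radius in $[n,2n]$, on both of which $|Q_n|\ge e^{-O(n)}\mathcal M$. There, by
(\ref{Wn}), $P_n/Q_n$ satisfies (\ref{ric}), divided by $\alpha w$, with an error
of at most
$$
\epsilon=e^{O(n)}|H_n|\max\{n,|\xi_n|\}\,\mathcal M^{-2}.
$$
We claim that $\epsilon\ge e^{-O(n)}$, and may assume that $\epsilon$ is small.
On the ray, $\psi=P_n/Q_n-\hat\phi$ tends to $0$ at infinity and satisfies
$$
\psi'=-\big(1/\alpha+O(1/n+|\psi|)\big)\psi+O(\epsilon).
$$
This equation is contracting as $|X|$ decreases, so $\psi=O(\epsilon)$ on the
whole ray. Now go once round the circle. By Gronwall's inequality on the sphere,
$\tilde\phi$ is also within $e^{O(n)}\epsilon$ of the single-valued function
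$P_n/Q_n$ where the ray meets the circle. This proves the claim. The lemma follows
because $\mathcal M\ge n^{n-2}\max\{1,|e_n|\}$ and
$|\xi_n|=O(n)\max\{1,|e_n|\}\max\{1,|e_{n+1}|\}$.
\end{proof}

Fix a small irrational $\eta>0$. For large $N$, let $\PP$ be the set of primes in
$[(2N)^\eta,N^{1-\eta}]$, and put $\ell_p(n)=v_p(W_n)-2v_p(Q_n)$.

\begin{lemma}\label{many}
Suppose that $h(y_{4N})+h(y_{4N+1})\le\eta N^2\log N$. Then for one of the two
solutions $\pm y$ and some $n\in[N,2N)$,
$$\sum_{p\in\PP}\ell_p(n)\log p\ge(2-14\eta)\,n\log n .$$
\end{lemma}

\begin{proof}
Write $m_p(u)=\max\{0,-v_p(u)\}$. Sums over $n$ run through $N\le n<2N$, and the
superscripts $\pm$ refer to the two solutions. Lemma \ref{arch} telescopes to
\begin{equation}\label{s1}
\sum_n\log|H_n^\pm|\ge3N^2\log N-h(e_{2N}^\pm)-O(N^2).
\end{equation}
For $p\in\PP$, equations (\ref{pade}) and (\ref{Wn}) give
$\ell_p(n)\ge v_p(H_n)+m_p(e_n)-m_p(e_{n+1})$. Hence
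\begin{equation}\label{s2}
\sum_n\sum_{p\in\PP}\ell_p^\pm(n)\log p
\ge\sum_n\sum_{p\in\PP}v_p(H_n^\pm)\log p-h(e_{2N}^\pm).
\end{equation}

For the other primes, put $u_j=1-y_j^2$ and
$$t_{p,j}=v_p(b_j^2-\gamma^2)+2\max\{m_p(\alpha),m_p(\beta),m_p(\gamma)\}\ge0 .$$
Then
$$
v_p(u_j)\le t_{p,j}+m_p(y_{j+1})-2m_p(y_j)+m_p(y_{j-1}).
$$
This is clear if $v_p(y_j)<0$. Otherwise it follows from (\ref{dp2}) and the
identity $\gamma^2-b_j^2=(\gamma+b_jy_j)(\gamma-b_jy_j)-b_j^2u_j$. Since
$H_n^+H_n^-=\prod_{j=1}^{2n+1}u_ju_{j+1}$, telescoping twice gives
$$
\sum_nv_p(H_n^+H_n^-)\le2N\sum_{j\le4N}t_{p,j}+m_p(y_{4N+1})+Nm_p(y_0).
$$
The sum of the $t_{p,j}$ is $O(N)$ for $p\in S$. For other $p$ it is at most
$8N/(p-1)+O(\log N/\log p)$, and it vanishes once $p$ exceeds a fixed multiple of
$N$. By Mertens' formula $\sum_{p\le T}\log p/p=\log T+O(1)$,
\begin{equation}\label{s3}
\sum_n\sum_{p\notin\PP}v_p(H_n^+H_n^-)\log p
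\le32\eta N^2\log N+h(y_{4N+1})+O(N^2).
\end{equation}
Combine (\ref{s1})--(\ref{s3}) with Lemma \ref{upper} and the product formula
$\log|H|=\sum_pv_p(H)\log p$. The left side of (\ref{s2}), summed over both
signs, is then at least $(6-41\eta)N^2\log N-O(N^2)$. Since
$2\sum_nn\log n=3N^2\log N+O(N^2)$, the lemma follows.
\end{proof}

We also need a zero estimate.

\begin{lemma}\label{zero}
There is a constant $K_0$, depending only on the solution, such that
$m\le K_0L$ in (\ref{E}) for all $F$ and all $L\ge1$.
\end{lemma}

\begin{proof}
At most $d$ irreducible factors of $F(X;u,1)$ involve $u$. So it suffices to bound
the order in $z$ of $z^{L'}G(X,\phi)$, where $G(X,u)$ is such a factor and
$L'=\deg_XG$. Put $G^\dagger=\alpha wG_X+(A+Bu+Cu^2)G_u$. Then
$z^{L'+2}G^\dagger(X,\phi)$ vanishes to at least the same order. If
$G\nmid G^\dagger$, the resultant in $u$ of $z^{L'}G$ and $z^{L'+2}G^\dagger$ is a
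non-zero polynomial in $z$ of degree at most $(2d+1)(L'+2)$, and this bounds the
order. If $G\mid G^\dagger$, the roots of $G$ solve (\ref{ric}). Then $G$ is the
minimal polynomial of $\phi^*$, which does not depend on $F$.
\end{proof}

We now show that the hypothesis of Lemma \ref{many} fails for all large $N$ if
$\eta$ is small enough. Suppose that it holds, and take the sign and the index $n$
that the lemma provides. By Theorem \ref{local}(i), $\ell_p(n)\le(2+3\eta)n/p$
for every $p\in\PP$. Let $\PP'$ be the set of $p\in\PP$ with
$\ell_p(n)\ge(2-\sqrt\eta)n/p$. Lemma \ref{many} and Mertens' formula give
\begin{equation}\label{dens}
\sum_{p\in\PP'}\frac{\log p}p\ge(1-20\sqrt\eta)\log n .
\end{equation}

Put $L=\lfloor n/(2K_0+40)\rfloor$ and $M=4L$. We require that $E=O(z^M)$, and
that $F(X;\vp)=O((X-s)^M)$ for every Frobenius vector $\vp$ at $s=0$ and $s=4$.
These are at most $20L$ linear conditions on $201(L+1)$ unknowns.

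The $k$th step of the recursion for $\vp$ inverts a matrix of determinant
$k(k\pm2\theta)$. So the $k$th coefficient of $\vp$ has valuation at least
$-2k/(p-1)-O(\log k/\log p)$ for $p\notin S$, and at least $-O(k)$ for $p\in S$.
It is $p$-integral once $p$ exceeds a fixed multiple of $k$. Together with
(\ref{gev}) and the convergence of $\vp$, this shows that our conditions can be
written with integer coefficients bounded by $\exp(2M\log M+O(M))$. Siegel's lemma
gives $F$ with $\log\|F\|\le\frac14M\log M$. By Lemma \ref{zero}, $m+M\le n/2$. By
(\ref{gev}),
\begin{equation}\label{up}
\log|q^m\lambda|\le(m+L)\log n+O(n).
\end{equation}

We claim that for each $p\in\PP'$,
\begin{equation}\label{low}
v_p(\lambda)\ge v_p(E)\ge\big(m+3L-2d\sqrt\eta\,n\big)/p .
\end{equation}
Write $\epsilon=v_p(E)$. We may assume that $\epsilon<n/(2p)$. Scale $Y=Y_n$ so
that $v_p(Q)=0$, and consider the polynomial $T=F(X;P,Q)$. By (\ref{vR}),
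$T\equiv Q^dX^LE$ modulo $p^{\ell_p(n)}$. Hence $T/p^\epsilon$ is integral, and
its reduction $\bar T$ is non-zero of degree at most $dn+L-m$.

Theorem \ref{local}(i) gives a $c$ with $v_{D(c)}(Y)\ge(1-\sqrt\eta)n/p$. Choose
$s\in\{0,4\}$ with $v(c-s)=0$. By Theorem \ref{local}(ii),
$$
v_{D(s)}\big(T-U^dF(X;\vp)\big)\ge(1-\sqrt\eta)n/p .
$$
Since $F(X;\vp)$ vanishes to order $M\le n/10$, the first $M$ Taylor coefficients
of $T$ at $s$ have valuation greater than $n/(2p)$. So $(X-s)^M$ divides $\bar T$.
The multiplicity of $\bar T$ at the reduction of $c$ is therefore at most
$dn+L-m-M$, and
$$
d(1-\sqrt\eta)\frac np\le v_{D(c)}(T)\le\epsilon+(dn+L-m-M)\frac{1+\eta}p .
$$
This proves (\ref{low}).

From (\ref{dens}) and (\ref{low}) we obtain
$\log|q^m\lambda|\ge(m+3L-420\sqrt\eta\,n)\log n$. This contradicts (\ref{up}) for
large $n$, provided that $420\sqrt\eta<1/(2K_0+40)$. Fixing such an $\eta$, we
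conclude that
$$
h(y_{4N})+h(y_{4N+1})>\eta N^2\log N\qquad\text{for all large }N .
$$
Finally, the right side of (\ref{dp2}) has degree two in $y_n$, so
$h(y_{n+1})+h(y_{n-1})\ge2h(y_n)-O(\log n)$ \cite{H05}. Summing gives
$h(y_{n+1})\ge h(y_n)-O(n\log n)$. Taking $N=\lfloor(n-1)/4\rfloor$, we obtain the
lower bound in (iii) for every large $n$. The upper bound is in Lemma
\ref{upper}. The three conclusions clearly exclude one another. \hfill$\square$

\section{Proof of Theorem \ref{local}}\label{sec3}

In this section $\ell$ denotes $\min\{v(W),n\}$. The bound in (i) will show that
this equals $v(W)$. Since $p\ge n^\eta$, every fixed non-zero rational number is a
$p$-adic unit when $n$ is large. Also, a non-zero rational number of height
$O(\log n)$ has valuation $O(1)$.

Put $\rho_j=(1+j\eta/4)/p$. We partition the closed unit disc into two
\emph{singular} discs $\{v(X-s)\ge\rho_2\}$, $s\in\{0,4\}$, and \emph{ordinary}
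discs $\{v(X-c)\ge\rho_4\}$. Passing to a smaller disc increases $v_D$, so it is
enough to prove the theorem for these discs.

The $\rho_j$ are irrational. Hence a non-zero analytic function $U$ on such a
disc $D$ has a single dominant term, whose index $\nu(U)$ is the number of its
zeros in $D$. The valuation $v_D$ extends to quotients of analytic functions, and
differentiation lowers it by at most $\rho_4$. The sum of the residues in $D$ of a
quotient $T$ has valuation at least $v_D(T)$. This sum is $\nu(U)$ for $U'/U$, and
it is $0$ for a derivative.

\medskip\noindent{\bf Step 1:} \emph{The entries of $\Phi_s$ have valuation at
least $-O(1)$ on the disc $v(X-s)\ge\rho_1$.}

Since $p$ divides $W$, the reduction of $Y$ spans a line invariant under
$d/dX-\A$. Remove the common factor of its entries and complete the resulting
vector to a matrix in $SL_2(\mathbb F_p[X])$. This is a product of elementary
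matrices, so it lifts to some $G\in SL_2(\Z_p[X])$. With $x=X-s$,
$$
x(G^{-1}\A G-G^{-1}G')=\sum_{i\ge0}N_ix^i,
$$
where the $N_i$ are integral and upper triangular modulo $p$. The matrix $N_0$ has
an eigenvector congruent to $(1,0)^T$. Indeed, either its eigenvalues $\pm\theta$
are distinct modulo $p$, or $\theta=0$ and it is nilpotent and non-zero modulo
$p$. After a constant change of $G$, we may therefore assume that $N_0$ is upper
triangular.

Let $(u_k,\tilde u_k)^T$ be the coefficients of a column of $G^{-1}\Phi_s$. They
are integral for $k\le2\theta$. For $k>2\theta$, equation (\ref{frob}) gives
\begin{align*}
(k+\tilde\varepsilon)\,\tilde u_k&=\sum_{i\ge1}
\big(N_i^{21}u_{k-i}+N_i^{22}\tilde u_{k-i}\big)+\tilde t_k,\\
(k+\varepsilon)\,u_k&=\sum_{i\ge1}N_i^{11}u_{k-i}
+\sum_{i\ge0}N_i^{12}\tilde u_{k-i}+t_k,
\end{align*}
with $\varepsilon,\tilde\varepsilon\in\{0,\pm2\theta\}$ and $p\mid N_i^{21}$. For
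the first column, $t_k=\tilde t_k=0$. For the second, $(t_k,\tilde t_k)^T$ is
$-\kappa$ times the coefficient of index $k-2\theta$ in the first column.

Consider the homogeneous recursion, computing each $\tilde u_k$ before $u_k$.
Divisions by multiples of $p$ then occur alternately in the two equations.
Suppose that the $\tilde u$'s and $u$'s found so far have valuations at least $-j$
and $-j-1$ respectively. A division in the first equation by a number of valuation
one changes these bounds to $-j-1$ and $-j-1$. The next such division, which is in
the second equation, changes them to $-j-1$ and $-j-2$. Divisions by units preserve
the bounds, and a divisor of valuation $e>1$ lowers both by a further $e-1$. So
the loss between indices $i$ and $k$ is at most
$$
(k-i)/p+O(1+k/p^2+\log k/\log p).
$$
Apply this to the first column, and then by linearity to the second. The $k$th
coefficient of $\Phi_s$ has valuation at least
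$-k/p-O(1+k/p^2+\log k/\log p)$, which proves the assertion.

\medskip\noindent{\bf Step 2:} \emph{If $c$ is the centre of an ordinary disc,
then $Y'=\A Y$ has a solution matrix $\Phi$ of determinant $1$ whose entries have
valuation at least $-O(1)$ on $v(X-c)\ge\rho_3$.}

Let $D$ be the singular disc at $s$. By (\ref{frob}),
$$
\sum_k\frac{\A_k}{k!}t^k=\Phi_s(x+t)
\begin{pmatrix}\mu^\theta&\kappa x^{2\theta}\mu^\theta\log\mu\\
0&\mu^{-\theta}\end{pmatrix}\Phi_s(x)^{-1},\qquad\mu=1+\frac tx .
$$
Step 1 therefore gives $v_D(\A_k/k!)\ge-k\rho_2-\log k/\log p-O(1)$ for $k\ge1$.
The same bound holds for the Gauss valuation of the unit disc, because $w^k\A_k$
is integral and $v(k!)\le k/(p-1)\le k\rho_2$. The only finite poles of $\A_k$ are
$0$ and $4$, so by the maximum principle the bound also holds for $\A_k(c)/k!$.
Thus $\Phi=\sum_k\A_k(c)(X-c)^k/k!$ has the required property.

\medskip\noindent{\bf Step 3:} \emph{Approximation of $Y$ on each disc.}

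Let $D$ be any of our discs, and let $x$ be the coordinate at its centre. On a
singular disc take $\Phi=\Phi_s$. On an ordinary disc take the matrix of Step 2
and put $\theta=\kappa=0$. Write $Y=\Phi\,(U,V)^T$. By (\ref{frob}),
\begin{equation}\label{wr}
\frac W{\alpha w}=UV'-VU'+\frac{2\theta}xUV+\kappa x^{2\theta-1}V^2,
\end{equation}
and $v_D$ of the left side is at least $\ell-O(1)$.

If $\kappa\ne0$, divide (\ref{wr}) by $x^{2\theta}V^2$. The right side becomes
$\kappa/x$ plus a derivative, so taking residues gives $2v_D(V)\ge\ell-O(1)$.

Suppose that $\kappa=0$. We show that $U$ or $V$ has $v_D\ge\ell/2-O(1)$. We may
assume that $\nu(V)-\nu(U)+2\theta\ne0$. On a singular disc this holds because
$2\theta\notin\Z$. On an ordinary disc, order the columns so that
$v_D(U)\le v_D(V)$. Then subtract from $V$ the multiple of $U$ that removes its
term of index $\nu(U)$; this is an integral constant change of $\Phi$.

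If $v_D(U)$ or $v_D(V)$ exceeds $n$, there is nothing to prove. Otherwise, Steps 1
and 2 bound $U$ and $V$ on a larger disc, so
$v_D(U)\ge\nu(U)\eta/(4p)-O(1)$, and similarly for $V$. Hence $\nu(U)$ and
$\nu(V)$ are $O(n^2)$, and $\nu(V)-\nu(U)+2\theta$ has valuation $O(1)$. Dividing
(\ref{wr}) by $UV$ and taking residues gives $v_D(UV)\ge\ell-O(1)$, as required.

In every case we have found a column $\vp$ of $\Phi$ and an analytic function,
which we again call $U$, such that
\begin{equation}\label{app}
\vp'-\A\vp=\mp\frac\theta x\vp,\qquad v_D(Y-U\vp)\ge\frac\ell2-O(1).
\end{equation}
On a singular disc $\vp$ is a Frobenius vector. This proves (ii).

\medskip\noindent{\bf Step 4:} \emph{The residue theorem.}

Let $\tau=\ell/2-\sup_Dv_D(Y)$. We must bound $\tau$ from above, so suppose that
it is large. On each disc, (\ref{W}) gives
$$
v_D(CP^2)\ge\min\{\ell,\ 2v_D(Q),\ v_D(PQ)-\rho_4\}.
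$$
Since $v_D(C)\le2\rho_4$, it follows that $v_D(Q)=v_D(Y)+O(1)$. By (\ref{app}), $Q$
has the same dominant term as the second entry of $U\vp$, and so
$\nu(U)\le\nu(Q)$.

Let $\omega$ be the second entry of $Y'-\A Y$ divided by $Q$. This is a rational
function whose finite poles lie among $0$, $4$ and the zeros of $Q$. From
(\ref{app}),
$$
v_D\Big(\omega-\frac{U'}U\pm\frac\theta x\Big)\ge\tau-O(1).
$$
So the residues of $\omega$ in the closed unit disc have sum
$\sum_D\nu(U)\mp\theta_0\mp\theta_4$, with independent signs, up to an error of
valuation at least $\tau-O(1)$. Here $D$ runs over the singular discs and the
discs containing zeros of $Q$.

On a circle of radius slightly greater than $1$, we have instead
$$
\omega=\frac{Q'}Q+\Lambda-\frac{CR}{\alpha wQ}.
$$
By (\ref{Lam}) and (\ref{vR}), the same sum of residues is
$\sum_D\nu(Q)+b_1/(2\alpha)$, up to an error of valuation at least $\ell$. The
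integer $k=\sum_D(\nu(Q)-\nu(U))$ lies in $[0,n]$, and we have shown that
$$
v\Big(k+\frac{b_1}{2\alpha}\pm\theta_0\pm\theta_4\Big)\ge\tau-O(1).
$$
The number in brackets is $1/(2\alpha)$ times one of
$$
b_{2k}+\gamma,\qquad b_{2k+1}+\gamma,\qquad b_{2k+1}-\gamma,\qquad
b_{2k+2}-\gamma .
$$
None of these vanishes, and each has height $O(\log n)$. So $\tau\le O(1)$.
Finally, $v_{D(c)}(Y)\le v_{D(c)}(Q)\le(1+\eta)n/p$, because $Q$ has degree $n$
and its expansion at $c$ has a unit coefficient. This proves (i).
\hfill$\square$

\end{document}
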